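\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ih}{ih}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vs}{vs}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Inversion height via minimal realizations]
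{Inversion Height of Non-Commutative Rational Functions via Minimal Realizations:
bandwidth, computability and fields of fractions of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inversion height of a non-commutative (nc) rational function is the least number of nested inversions in an expression for it. We prove that, over any field, it equals the bandwidth of the pencil of a minimal realization. It follows that the inversion height is computable exactly over those computable fields for which one can decide whether a projective variety has a rational point. In particular it is computable over algebraically closed, real closed and finite fields, and over $\QQ$ the problem is equivalent to Hilbert's tenth problem for $\QQ$. For a generic matrix supported on a graph, the height of the inverse is the path-width of the graph plus one. We also construct, for every $h\ge2$, a skew field of fractions of a finitely generated free algebra whose inversion height is exactly $h$.
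\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A commutative rational function can always be written with a single inversion. In the free skew field of noncommutative (nc, for short) rational functions \cite{Am,Co95,Co06}, inversions may have to be nested. The least depth of nesting over all expressions for a function $f$ is its \textbf{inversion height} $\ih(f)$. It cannot be read from a given expression: by Hua's identity,
$$\big(x_1^{-1}+(x_2^{-1}-x_1)^{-1}\big)^{-1}=x_1-x_1x_2x_1$$
has height $0$.

The notion is important in several areas. It is the skew field counterpart of the star height of regular languages \cite{Eg,Ha} and of rational series \cite[Chapter 4]{BR}. In algebraic complexity it is the source of the exponential lower bound of Hrube\v{s} and Wigderson \cite{HW} for formulas with division, and it was the parameter in the work \cite{ACM} on black-box identity testing (see \cite{OAI} for formulas of unrestricted height). In ring theory it distinguishes embeddings of free algebras into skew fields \cite{Fi,HS1,HS2}. The basic result is the following theorem of Reutenauer \cite{Re}, conjectured by Gelfand and Retakh in their study of quasideterminants \cite{GR}.

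\begin{introthm}
\label{thm:Re}
If the entries of an $n\times n$ matrix are distinct nc variables, then every entry of its inverse has inversion height $n$.
\end{introthm}

The proof in \cite{Re} goes through the star height of power series, which Reutenauer describes in terms of minimal linear representations. Herbera and S\'anchez \cite{HS2} extended the theorem to show that the height is unbounded already in two variables. Two natural problems have remained, as far as we know, open. The first is to determine the inversion height of an arbitrary function; we know of no algorithm for it over any field. The second is to determine which heights occur for skew fields of fractions of free algebras. The embeddings studied in \cite{Fi,HS1} have height $1$ or $2$, the free skew field has infinite height, and we know of no earlier example in between.

An obstacle to using power series in the first problem is that an optimal expression need not be regular at any scalar point, even when the function is. Porat and Vinnikov \cite{PV} develop a realization theory which is free of this restriction (see also \cite{CR,Vo}). They build a realization from any expression by synthesis, and reduce it by a Kalman decomposition around a \textbf{matrix centre}. The resulting minimal realization can be evaluated over every stably finite algebra on which some expression for the function is defined. Taking for this algebra the ring of all functions of height at most $h$, one sees that the height depends only on the pencil of a minimal realization. We identify the relevant invariant of the pencil.

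Call a square matrix with entries of degree at most one \textbf{$w$-banded} if its $(i,j)$ entry is zero for $i-j>w$ and is constant for $i-j=w$. The \textbf{bandwidth} $\bw(L)$ is the least $w\ge 0$ such that $PLQ$ is $w$-banded for some invertible constant matrices $P$ and $Q$.

\begin{introthm}[Theorem \ref{thm:main}, Corollary \ref{cor:FM}]
\label{thm:A}
If $f=cL^{-1}b$ is a minimal realization of a nc rational function over any field, then
$$\ih(f)=\bw(L).$$
The same holds for the pencil of a minimal nc Fornasini--Marchesini realization of $f$ centred at any matrix point.
\end{introthm}

Theorem \ref{thm:Re} is an immediate special case. Theorem \ref{thm:A} leads to a solution of both problems.

\begin{introthm}[Theorems \ref{thm:comp} and \ref{thm:NP}]
\label{thm:B}
The inversion height is computable over a computable field $\KK$ if and only if it is decidable whether a projective variety over $\KK$ has a $\KK$-point. Deciding whether a function given by a realization has height at most $h$, with $h$ part of the input, is NP-hard over every field and NP-complete over every finite field.
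\end{introthm}

\begin{introthm}[Theorem \ref{thm:emb}]
\label{thm:C}
Over every field and for every $h\ge2$, some finitely generated free algebra has a skew field of fractions of inversion height exactly $h$.
\end{introthm}

The number of generators in Theorem \ref{thm:C} depends on $h$; we do not know whether two generators always suffice.

\smallskip
\underline{The paper is \textbf{organized} as follows.} Section \ref{sec:prelim} collects the facts that we use about the free skew field and about pencils.

In Section \ref{sec:real} we show that an expression of height $h$ has a realization of bandwidth at most $h$ (Proposition \ref{prop:synth}), and that a pencil of bandwidth $h$ can be inverted with $h$ nested inversions (Proposition \ref{prop:elim}). The link between the two is that bandwidth does not increase under a Kalman decomposition (Proposition \ref{prop:her}). Passing to induced flags for this purpose is suggested by Reutenauer's treatment of star height; the invariant and the dimension count are different here.

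Section \ref{sec:main} contains the proof of Theorem \ref{thm:A} and explicit computations of heights. Theorem \ref{thm:B} is proved in Section \ref{sec:comp}.

In Section \ref{sec:emb} we prove Theorem \ref{thm:C}, using realizations whose centre lies in a skew field. Along the way we embed the ring of all functions of height at most $h$ into the Ore field of fractions of a solvable group algebra.

\section{Preliminaries}
\label{sec:prelim}
\textbf{Notations:} $\KK$ is an arbitrary field, and $\ul{x}=(x_1,\ldots,x_d)$ is a tuple of nc variables. Every skew field contains $\KK$ in its centre. Tensor products and dimensions are over $\KK$. A constant matrix is a matrix over $\KK$.

\subsection{Inversion height}
Let $D$ be a skew field and $\ul{a}\in D^d$. Let $R_0(\ul{a})$ be the $\KK$-algebra generated by $a_1,\ldots,a_d$. Let $R_{h+1}(\ul{a})$ be the subring of $D$ generated by $R_h(\ul{a})$ and the inverses of its nonzero elements. If $R_0(\ul{a})$ is the free algebra on $\ul{a}$ and the rings $R_h(\ul{a})$ exhaust $D$, then $D$ is a \textbf{skew field of fractions} of the free algebra. Its \textbf{inversion height} is the least $h$ with $R_h(\ul{a})=D$, or $\infty$ if there is none.

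We write $\FF$ for the free skew field in $\ul{x}$, and we put $R_h=R_h(\ul{x})\subseteq\FF$ and $R_{-1}=\KK$. Thus $\ih(f)$ is the least $h\ge0$ with $f\in R_h$. The height of a matrix over $\FF$ is the largest height of its entries.

\subsection{Pencils}
A \textbf{pencil} of size $n$ is a matrix
$$L=L_0+L_1x_1+\cdots+L_dx_d,$$
where $L_0,\ldots,L_d:U\to V$ are linear maps between two $n$-dimensional spaces over $\KK$. For a subspace $S\subseteq U$ put
$$\Gamma(S)=\sum_{j\ge0}L_jS,\qquad \Gamma_+(S)=\sum_{j\ge1}L_jS.$$
We use the following classical results of Amitsur and Cohn; see \cite{Am}, \cite[Corollary 6.3.6]{Co95}, \cite{Co06}, and the accounts in \cite{KV,MSY}.

\begin{theorem}
\label{thm:Cohn}
For a pencil $L$ the following are equivalent:
\begin{enumerate}
\item[1.] $L$ is invertible over $\FF$.
\item[2.] $L(\ul{Y})=L_0\otimes I_s+\sum_jL_j\otimes Y_j$ is invertible for some $s$ and some $\ul{Y}\in(\KK^{s\times s})^d$.
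\item[3.] $\dim\Gamma(S)\ge\dim S$ for every subspace $S\subseteq U$.
\end{enumerate}
If they hold and $CL^{-1}B=0$ over $\FF$ for constant matrices $B$ and $C$, then $CL(\ul{Y})^{-1}B=0$ at every matrix point where $L$ is invertible.
\end{theorem}

Such a pencil is called \textbf{full}. A \textbf{subpencil} is a pair of subspaces $(U',V')$ with $\Gamma(U')\subseteq V'$. It is \textbf{balanced} if $\dim U'=\dim V'$. In bases adapted to a balanced subpencil,
\begin{equation}
\label{eq:tri}
L=\begin{bmatrix}L'&*\\0&L''\end{bmatrix}
\end{equation}
with square diagonal blocks, the restriction $L'$ and the quotient $L''$. If $L$ is invertible at a point over a skew field or a matrix algebra, then so are $L'$ and $L''$. In particular both are full when $L$ is.

The map $(U',V')\mapsto(V'^{\perp},U'^{\perp})$ is a bijection from the subpencils of $L$ to those of the transposed pencil $L^T$, and it preserves $\dim V'-\dim U'$. Hence $L^T$ is full when $L$ is, and $L''^T$ is the restriction of $L^T$ to a balanced subpencil.

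A \textbf{morphism} of pencils is a pair of linear maps, between the source spaces and between the target spaces, which intertwines all the coefficients.

\begin{lemma}
\label{lem:morph}
The kernel and the image of a morphism between full pencils are balanced.
\end{lemma}
\begin{proof}
For each of the two subpencils the number $\dim V'-\dim U'$ is nonnegative by Theorem \ref{thm:Cohn}, and the two numbers add up to $0$.
\end{proof}

\section{Realizations of Bounded Bandwidth}
\label{sec:real}
\begin{definition}
A \textbf{realization} of a matrix $f$ over $\FF$ is an identity $f=CL^{-1}B$, where $L$ is a full pencil and $B,C$ are constant. It is
\begin{enumerate}
\item[$\bullet$] \textbf{controllable} if the only balanced subpencil $(U',V')$ with $\Ima B\subseteq V'$ is $(U,V)$;
\item[$\bullet$] \textbf{observable} if the only balanced subpencil $(U',V')$ with $U'\subseteq\ker C$ is $(0,0)$;
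\item[$\bullet$] \textbf{minimal} if it is both controllable and observable.
\end{enumerate}
\end{definition}

In the situation of (\ref{eq:tri}), if $\Ima B\subseteq V'$ then $f$ has a realization with pencil $L'$, and if $U'\subseteq\ker C$ then $f$ has a realization with pencil $L''$. So a realization of least size is minimal.

\subsection{Bandwidth}
Every pencil of size $n$ is $n$-banded, so $0\le\bw(L)\le n$. Reflection in the antidiagonal preserves $i-j$, so $\bw(L^T)=\bw(L)$. For a complete flag $0=U_0\subset U_1\subset\cdots\subset U_n=U$ put
$$\partial_i=\Gamma(U_{i-1})+\Gamma_+(U_i),\qquad 1\le i\le n.$$
These subspaces of $V$ increase with $i$, since $\partial_i\subseteq\Gamma(U_i)\subseteq\partial_{i+1}$ for $i<n$.

\begin{lemma}
\label{lem:flag}
$\bw(L)\le w$ if and only if there is a complete flag in $U$ such that
\begin{equation}
\label{eq:flag}
\dim\partial_i\le i+w-1,\qquad 1\le i\le n.
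\end{equation}
\end{lemma}
\begin{proof}
Let $(U_i)$ and $(V_i)$ be the flags spanned by the initial segments of two bases, with $V_i=V$ for $i\ge n$. The pencil is $w$-banded in these bases exactly when $\Gamma(U_i)\subseteq V_{i+w}$ and $\Gamma_+(U_i)\subseteq V_{i+w-1}$ for all $i$. This is equivalent to $\partial_i\subseteq V_{i+w-1}$ for all $i$, which implies (\ref{eq:flag}). Conversely, given (\ref{eq:flag}), take for $(V_i)$ a complete flag refining the chain $(\partial_i)$.
\end{proof}

Bandwidth may increase on passing to a submatrix, since every pencil is a submatrix of a $0$-banded one. For the diagonal blocks of a full pencil this does not happen.

\begin{proposition}
\label{prop:her}
If $L$ is full and has the form $(\ref{eq:tri})$, then $\bw(L')\le\bw(L)$ and $\bw(L'')\le\bw(L)$.
\end{proposition}
\begin{proof}
By transposition it is enough to treat $L'$, the restriction to $(U',V')$. Choose a flag satisfying (\ref{eq:flag}) with $w=\bw(L)$. The distinct subspaces among the $U'\cap U_i$ form a complete flag $(U'_k)$ in $U'$. Fix $k\ge1$, and let $i$ be the index for which
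$$U'_{k-1}=U'\cap U_{i-1},\qquad U'_k=U'\cap U_i.$$
Then $\partial'_k:=\Gamma(U'_{k-1})+\Gamma_+(U'_k)$ lies in $V'\cap\partial_i$. The pair $(U'+U_{i-1},\,V'+\partial_i)$ is a subpencil of the full pencil $L$, so
$$\dim(V'+\partial_i)\ge\dim(U'+U_{i-1})=\dim V'+i-k.$$
Therefore
$$\dim\partial'_k\le\dim V'+\dim\partial_i-\dim(V'+\partial_i)\le\dim\partial_i-i+k\le k+w-1,$$
and Lemma \ref{lem:flag} applies.
\end{proof}

\subsection{Existence}
We follow the usual synthesis \cite{CR,PV}, keeping track of the band.

\begin{proposition}
\label{prop:synth}
Every matrix over $R_h$, $h\ge0$, has a realization whose pencil is $h$-banded.
\end{proposition}
\begin{proof}
A block upper triangular pencil whose diagonal blocks are $h$-banded is $h$-banded. Taking direct sums, we may therefore consider a single function. We use induction on $h$.

\textbf{1.\,Constants and variables:} Constants are realized with $L=1$, and $x_j$ is the $(1,2)$ entry of the inverse of the $0$-banded pencil $\left[\begin{smallmatrix}1&-x_j\\0&1\end{smallmatrix}\right]$.

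\textbf{2.\,Addition and multiplication:} If $f=cL^{-1}b$ and $g=c'M^{-1}b'$, then
\begin{equation}
\label{eq:synth}
f+g=\begin{bmatrix}c&c'\end{bmatrix}\begin{bmatrix}L&0\\0&M\end{bmatrix}^{-1}\begin{bmatrix}b\\b'\end{bmatrix},\qquad
fg=\begin{bmatrix}c&0\end{bmatrix}\begin{bmatrix}L&-bc'\\0&M\end{bmatrix}^{-1}\begin{bmatrix}0\\b'\end{bmatrix}.
\end{equation}
Both pencils are $h$-banded if $L$ and $M$ are.

\textbf{3.\,Inverses:} Let $f=cL^{-1}b\ne0$, where $L$ is $h$-banded of size $n$. The pencil
$$N=\begin{bmatrix}c&0\\L&b\end{bmatrix}$$
is invertible over $\FF$, and the $(n+1,1)$ entry of $N^{-1}$ is $-f^{-1}$. The rows of $L$ have moved down by one, so $N$ is $(h+1)$-banded.

Finally, an $h$-banded pencil is also $(h+1)$-banded.
\end{proof}

\subsection{Elimination along the band}
\begin{proposition}
\label{prop:elim}
If $h\ge0$ and $\bw(L)\le h+1$, then $PLQ$ is upper triangular for some $P,Q\in GL_n(R_h)$. Consequently, a full pencil $L$ is invertible over $R_{\bw(L)}$.
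\end{proposition}
\begin{proof}
We prove the following statement by induction on $w\ge1$, for all $k\ge0$.

\smallskip
\noindent$(*)$ \emph{Let $A\in R_k^{n\times n}$ satisfy $A_{ij}=0$ for $i-j>w$ and $A_{ij}\in R_{k-1}$ for $i-j=w$. Then $PAQ$ is upper triangular for some $P,Q\in GL_n(R_{k+w-1})$.}
\smallskip

$\bullet$ Let $J=\{j\le n-w:A_{j+w,j}\ne0\}$, and let $\Delta$ be the submatrix of $A$ with rows $J+w$ and columns $J$. It is upper triangular, with nonzero diagonal entries in $R_{k-1}$. So it has an upper triangular inverse over $R_k$. Row and column operations over $R_k$ bring $A$ to the form $I\oplus A'$, where $A'$ is the Schur complement of $\Delta$:
$$A'_{ij}=A_{ij}-\sum_{\substack{p,q\in J\\p\le q}}A_{ip}\,(\Delta^{-1})_{p,q+w}\,A_{q+w,j},\qquad i\notin J+w,\quad j\notin J.$$

$\bullet$ Suppose that $A'_{ij}\ne0$; we claim that $i<j+w$. If $A_{ij}\ne0$, this holds because $j\notin J$. If a term of the sum is nonzero, then $i\le p+w$ and $p\le q\le j$, while $q\ne j$. So the claim holds in this case too.

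$\bullet$ Renumber the rows and the columns of $A'$ consecutively. The position $(i,j)$ of a nonzero entry becomes $(i',j')$, where
$$i'-j'=i-j+\#\{p\in J:\ i-w\le p<j\}.$$
There are $j-i+w\ge1$ integers $p$ in this range, and the first of them is not in $J$. Hence $i'-j'\le w-1$.

If $w=1$, then $A'$ is upper triangular. If $w>1$, apply $(*)$ to $A'$ with $(k+1,w-1)$ in place of $(k,w)$. This proves $(*)$.

$\bullet$ The first assertion is the case $k=0$, $w=h+1$. If $L$ is full, the diagonal entries of $PLQ$ are nonzero elements of $R_h$, so $L$ is invertible over $R_{h+1}$. It remains to note that a full $0$-banded pencil is triangular with nonzero constants on its diagonal, and so is invertible over $R_0$.
\end{proof}

\subsection{Kalman decomposition around a centre}
The next lemma is a version of the controllable subspace construction of \cite[Section 2]{PV}; compare also \cite{CR,Vo}. We include the proof since we need centres in skew fields as well.

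Let $\cA$ be a matrix algebra over $\KK$ or a skew field. Let $L$ be a full pencil which is invertible at a \textbf{centre} $\ul{a}\in\cA^d$. Put
$$G=L(\ul{a})^{-1},\qquad \cG=\{(\mathrm{id}\otimes\varphi)(G):\ \varphi:\cA\to\KK\text{ is $\KK$-linear}\}.$$
Thus $\cG$ is a space of linear maps $V\to U$, and $G\in\cG\otimes\cA$. Given a constant matrix $B$, let $V^c$ be the smallest subspace of $V$ which contains $\Ima B$ and is invariant under $L_j\cG$ for all $j\ge1$. Let $U^c$ be the span of $\cG V^c$.

\begin{lemma}
\label{lem:Kalman}
\begin{enumerate}
\item[1.] $(U^c,V^c)$ is the smallest balanced subpencil whose target space contains $\Ima B$.
\item[2.] $CL^{-1}B=0$ over $\FF$ if and only if $U^c\subseteq\ker C$, that is, if and only if
\begin{equation}
\label{eq:coef}
CG_0L_{j_1}G_1\cdots L_{j_k}G_kB=0
\end{equation}
for all $k\ge0$, $j_1,\ldots,j_k\ge1$ and $G_0,\ldots,G_k\in\cG$.
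\item[3.] If $CL^{-1}B=0$ over $\FF$, then $CL(\ul{a})^{-1}B=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
$\bullet$ By definition $L_jU^c\subseteq V^c$ for $j\ge1$. For $v\in V^c$,
$$(L_0\otimes1)G(v\otimes1)=v\otimes1-\sum_{j\ge1}(L_j\otimes a_j)G(v\otimes1)\in V^c\otimes\cA.$$
Applying functionals on $\cA$ gives $L_0U^c\subseteq V^c$. So $(U^c,V^c)$ is a subpencil, and $\dim U^c\le\dim V^c$ because $L$ is full. The reverse inequality holds because $G$ is an injective map of right $\cA$-modules from $V^c\otimes\cA$ to $U^c\otimes\cA$.

Let $(U',V')$ be any balanced subpencil with $\Ima B\subseteq V'$. By (\ref{eq:tri}), $G$ maps $V'\otimes\cA$ into $U'\otimes\cA$, so $\cG V'\subseteq U'$. Hence $V^c\subseteq V'$ and $U^c\subseteq U'$. This proves part 1, and shows that $(U^c,V^c)$ does not depend on the centre.

$\bullet$ If $U^c\subseteq\ker C$, then (\ref{eq:tri}) shows that $CL^{-1}B$ vanishes both over $\FF$ and at $\ul{a}$.

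$\bullet$ Suppose that $CL^{-1}B=0$ over $\FF$. By part 1 and Theorem \ref{thm:Cohn}, we may compute $U^c$ at a centre $\ul{Y}\in(\KK^{s\times s})^d$. Given $j_1,\ldots,j_k$ and $Z_1,\ldots,Z_k\in\KK^{s\times s}$, consider the block bidiagonal point
$$X_j=I_{k+1}\otimes Y_j+\sum_{l:\,j_l=j}E_{l,l+1}\otimes Z_l,$$
where the $E_{l,l+1}$ are matrix units. The pencil is invertible at $\ul{X}$, so $CL(\ul{X})^{-1}B=0$. Its upper right block gives
$$(C\otimes I_s)\,G\,(L_{j_1}\otimes Z_1)\,G\cdots(L_{j_k}\otimes Z_k)\,G\,(B\otimes I_s)=0.$$
Letting the $Z_l$ run over the matrix units and taking entries, we get (\ref{eq:coef}). This proves parts 2 and 3.
\end{proof}

\section{Inversion Height of NC Rational Functions}
\label{sec:main}
\begin{theorem}
\label{thm:main}
If $f=CL^{-1}B$ is a minimal realization of a matrix over $\FF$, then $\ih(f)=\bw(L)$. In particular, $\ih(L^{-1})=\bw(L)$ for every full pencil $L$.
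\end{theorem}
\begin{proof}
Proposition \ref{prop:elim} gives $\ih(f)\le\bw(L)$. Let $h=\ih(f)$. By Proposition \ref{prop:synth}, $f=C'M^{-1}B'$ with $M$ an $h$-banded pencil. Then
$$\begin{bmatrix}C&-C'\end{bmatrix}(L\oplus M)^{-1}\begin{bmatrix}B\\B'\end{bmatrix}=0.$$
By Lemma \ref{lem:Kalman}, $L\oplus M$ has a balanced subpencil whose target space contains the range of $\left[\begin{smallmatrix}B\\B'\end{smallmatrix}\right]$ and whose source space is annihilated by $\begin{bmatrix}C&-C'\end{bmatrix}$. Let $N$ be the restriction to this subpencil. The two projections are morphisms of full pencils $N\to L$ and $N\to M$, so Lemma \ref{lem:morph} applies to both.

$\bullet$ The image of $N\to L$ is balanced, and its target space contains $\Ima B$. By controllability it is all of $L$. So $L$ is the quotient of $N$ by a balanced subpencil.

$\bullet$ The kernel of $N\to M$ is a balanced subpencil of $L\oplus0$ whose source space is annihilated by $C$. By observability it is zero. So $N$ is isomorphic to the restriction of $M$ to a balanced subpencil.

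Proposition \ref{prop:her} now yields $\bw(L)\le\bw(N)\le\bw(M)\le h$. For the last assertion, note that the realization with $B=C=I$ is minimal.
\end{proof}

A nc Fornasini--Marchesini realization centred at $\ul{Y}\in(\KK^{s\times s})^d$ is given by constant matrices $C,D$ and linear maps $\mathbf{A}_k,\mathbf{B}_k$ on $\KK^{s\times s}$. Its pencil is
$$\Lambda=I+\sum_{k=1}^d\mathbf{A}_k(Y_k)-\sum_{k=1}^d\mathbf{A}_k(I_s)\,x_k.$$
By \cite[Theorem 3.3]{PV}, a minimal realization of $f\in\FF$ of this kind has the following property. If an expression for $f$ is defined at a tuple $\ul{a}$ in a stably finite algebra, then $\Lambda(\ul{a})$ is invertible over that algebra, and
\begin{equation}
\label{eq:FM}
I_s\otimes f(\ul{a})=D+C\Lambda(\ul{a})^{-1}\sum_{k=1}^d\big(\mathbf{B}_k(I_s)\,a_k-\mathbf{B}_k(Y_k)\big).
\end{equation}

\begin{cor}
\label{cor:FM}
If $\Lambda$ is the pencil of a minimal nc Fornasini--Marchesini realization of $f$, centred at any matrix point, then $\ih(f)=\bw(\Lambda)$.
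\end{cor}
\begin{proof}
Let $h=\ih(f)$. The ring $R_h$ is stably finite, being a subring of a skew field, and some expression for $f$ is defined at $\ul{x}\in R_h^d$. So $\ih(\Lambda^{-1})\le h$, while (\ref{eq:FM}) gives $h\le\ih(\Lambda^{-1})$. Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Examples}
We first describe the pencils of largest possible bandwidth.

\begin{proposition}
\label{prop:max}
A pencil $L$ of size $n$ has bandwidth $n$ if and only if there are no nonzero $u,v\in\KK^n$ with $v^TL_ju=0$ for all $j\ge1$. In that case $L$ is full and every entry of $L^{-1}$ has inversion height $n$.
\end{proposition}
\begin{proof}
For $w=n-1$, condition (\ref{eq:flag}) is a restriction only when $i=1$, where it says that $\Gamma_+(U_1)\ne V$. This gives the first assertion. If $\bw(L)=n$, then $\Gamma(S)=V$ for every $S\ne0$. So $L$ is full and has no balanced subpencils other than $(0,0)$ and $(U,V)$. Hence every realization $cL^{-1}b$ with $b,c\ne0$ is minimal.
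\end{proof}

$\bullet$ The Hankel matrix $[x_{i+j-1}]_{i,j=1}^n$ satisfies the condition, because a product of two nonzero polynomials is nonzero. So the conclusion of Theorem \ref{thm:Re} holds with $2n-1$ variables in place of $n^2$.

$\bullet$ Let $A$ be the companion matrix of an irreducible separable polynomial of degree $n$, and let $L=\sum_{j=1}^nA^{j-1}x_j$. The entries of $L^{-1}$ have height $n$ over $\KK$. Over a splitting field $L$ is diagonalizable, and they have height at most $1$.

$\bullet$ The continued fraction $(x_1+(x_2+\cdots+x_n^{-1})^{-1}\cdots)^{-1}$ is an entry of the inverse of a tridiagonal pencil with constant subdiagonal. So it has height at most $1$.

\smallskip
Next, let $H$ be a strongly connected directed graph on $\{1,\ldots,n\}$. Let $L_H$ be the pencil whose $(i,j)$ entry is a variable $x_{ij}$ if $i=j$ or $j\to i$ is an arc, and is $0$ otherwise. For a set $S$ of vertices, let $N[S]$ consist of $S$ and its out-neighbours. The \textbf{vertex separation number} is
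$$\vs(H)=\min\max_i|N[S_i]\setminus S_i|,$$
where the minimum is over all chains $S_1\subset\cdots\subset S_n$ with $|S_i|=i$. For an undirected graph, viewed as a symmetric directed graph, it equals the path-width \cite{Ki}.

\begin{cor}
\label{cor:graph}
Every entry of $L_H^{-1}$ has inversion height $\vs(H)+1$.
\end{cor}
\begin{proof}
For a subspace $U'\subseteq\KK^n$, let $\sigma(U')$ be the set of coordinates which do not vanish identically on it. Then $|\sigma(U')|\ge\dim U'$, and $\Gamma(U')=\Gamma_+(U')$ is the coordinate subspace on $N[\sigma(U')]$. So $L_H$ is full. A balanced subpencil satisfies $N[\sigma(U')]=\sigma(U')$ and $|\sigma(U')|=\dim U'$, so it is trivial by strong connectivity. Hence every entry of $L_H^{-1}$ has height $\bw(L_H)$.

For a complete flag we have $\dim\partial_i=|N[\sigma(U_i)]|$. We can choose a chain of sets $S_i\subseteq\sigma(U_i)$ with $|S_i|=i$, and passing to the corresponding coordinate flag does not increase any $\dim\partial_i$. For that flag $\dim\partial_i=i+|N[S_i]\setminus S_i|$. Lemma \ref{lem:flag} finishes the proof.
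\end{proof}

The complete graph gives Theorem \ref{thm:Re}.

\section{Computing the Inversion Height}
\label{sec:comp}
A field is computable if its elements can be encoded so that the field operations and equality are computable. A function may be given by a non-degenerate expression or by a realization. The proof of Proposition \ref{prop:synth} converts the first into the second, and Gaussian elimination converts the second into the first (a pivot can be tested for zero by Lemma \ref{lem:Kalman}).

\begin{theorem}
\label{thm:comp}
For a computable field $\KK$ the following are equivalent:
\begin{enumerate}
\item[1.] There is an algorithm which computes the inversion height of nc rational functions over $\KK$, in any number of variables.
\item[2.] There is an algorithm which decides whether finitely many homogeneous polynomials over $\KK$ have a common nonzero root over $\KK$.
\end{enumerate}
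\end{theorem}
\begin{proof}
\textbf{2 $\Longrightarrow$ 1:} Start with a realization of $f$, and enumerate matrix points until one is found at which the pencil is invertible. Compute $(U^c,V^c)$ by linear algebra and restrict to it. By Lemma \ref{lem:Kalman} the new realization is controllable. The same step, applied to the transposed realization, passes to the quotient by the largest balanced subpencil with source space in $\ker C$. This quotient is observable, and it is still controllable. So we can compute a minimal realization, with a pencil $L$ of size $n$.

For each $w\le n$, the conditions
$$L_0U_i\subseteq V_{i+w},\qquad L_jU_i\subseteq V_{i+w-1}\qquad(j\ge1,\ 1\le i\le n)$$
define a closed subvariety of a product of two flag varieties. Its equations in the Pl\"ucker and Segre coordinates can be written down from $L$. It has a $\KK$-point exactly when $\bw(L)\le w$. By Theorem \ref{thm:main}, $\ih(f)$ is the least such $w$.

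\textbf{1 $\Longrightarrow$ 2:} Using a Veronese embedding, we may assume that the polynomials are quadratic forms $q_1,\ldots,q_r$ on $\KK^n$. Choose bilinear forms $\beta_l$ with $\beta_l(u,u)=q_l(u)$. Let $A_1,\ldots,A_d$ be the matrices of the forms $\beta_l(v,u)$ together with those of the forms $v_iu_k-v_ku_i$, $i<k$. The $q_l$ have a common nonzero root if and only if there are nonzero $u,v$ with $v^TA_ju=0$ for all $j$.

The pencil $L=I-\sum_jA_jx_j$ is full, as $L(\ul{0})=I$. Let $f$ be the $(1,1)$ entry of $L^{-1}$. If there is no root, then $\ih(f)=n$ by Proposition \ref{prop:max}. If there is one, then $\ih(f)\le\bw(L)<n$.
\end{proof}

Condition 2 holds for finite fields and, by elimination of quantifiers, for computable algebraically closed and real closed fields.

\begin{remark}
For $\KK=\QQ$, condition 2 is equivalent to the decidability of Hilbert's tenth problem over $\QQ$. One direction follows by covering projective space with affine charts. For the other, we recall a known device. Homogenize a system in $t_1,\ldots,t_n$ with a variable $t_0$, and add the equations
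$$u^2-2v^2=t_0^2,\qquad v^2=t_1^2+\cdots+t_n^2+y_1^2+\cdots+y_4^2.$$
A rational solution with $t_0=0$ is zero. A solution of the original system extends to one with $t_0=1$, by Lagrange's theorem and because Pell's equation has solutions with $v$ arbitrarily large.
\end{remark}

\begin{theorem}
\label{thm:NP}
Given a realization of $f$ and an integer $h$, it is NP-hard to decide whether $\ih(f)\le h$. This holds over every field, even when all coefficients are $0$ or $1$. Over a finite field the problem is in NP.
\end{theorem}
\begin{proof}
Computing the path-width of a connected graph is NP-hard \cite{ACP}, so the first assertion follows from Corollary \ref{cor:graph}.

Over a finite field, a certificate consists of a balanced subpencil $(U',V')$ with $\Ima B\subseteq V'$, a balanced subpencil $(U'',V'')$ inside it with $U''\subseteq\ker C$, and bases in which the quotient of the first by the second is $h$-banded. All this is checked by linear algebra. The quotient realizes $f$, so a certificate proves that $\ih(f)\le h$. Conversely, a minimal realization arises as such a quotient, so Theorem \ref{thm:main} provides a certificate whenever $\ih(f)\le h$.
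\end{proof}

\section{Skew Fields of Fractions of Finite Height}
\label{sec:emb}
The plan is to find a tuple which satisfies no rational relations of small height, but for which certain quasideterminants of height $h-1$ vanish. We then perturb it so that these quasideterminants generate an Ore domain.

\subsection{Regular points}
\begin{definition}
Let $D$ be a skew field and $h\ge0$. A tuple $\ul{a}\in D^d$ is \textbf{$h$-regular} if $L(\ul{a})$ is invertible for every full pencil $L$ with $\bw(L)\le h$.
\end{definition}

Every tuple is $0$-regular.

\begin{lemma}
\label{lem:reg}
\begin{enumerate}
\item[1.] A tuple $\ul{a}$ is $h$-regular if and only if $\ul{x}\mapsto\ul{a}$ extends to a $\KK$-algebra homomorphism $\ev_{\ul{a}}:R_h\to D$. In that case
\begin{equation}
\label{eq:ev}
\ev_{\ul{a}}(cL^{-1}b)=cL(\ul{a})^{-1}b\qquad\text{whenever $L$ is full and }\bw(L)\le h,
\end{equation}
$\ev_{\ul{a}}$ is injective on $R_{h-1}$, and $\ev_{\ul{a}}(R_k)=R_k(\ul{a})$ for $0\le k\le h$.
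\item[2.] If $\ul{a}$ is $h$-regular and $\ev_{\ul{a}}$ is injective on $R_h$, then $\ul{a}$ is $(h+1)$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
$\bullet$ A full pencil of bandwidth at most $h$ is invertible over $R_h$. So the existence of a homomorphism implies $h$-regularity and (\ref{eq:ev}).

Conversely, let $\ul{a}$ be $h$-regular. By Proposition \ref{prop:synth}, formula (\ref{eq:ev}) assigns a value to every element of $R_h$. The value does not depend on the realization, by part 3 of Lemma \ref{lem:Kalman} applied to the difference of two realizations. The resulting map is a homomorphism by (\ref{eq:synth}). It is injective on $R_{h-1}$, whose nonzero elements are units of $R_h$. The equality $\ev_{\ul{a}}(R_k)=R_k(\ul{a})$ follows by induction on $k$.

$\bullet$ Let $L$ be full with $\bw(L)\le h+1$. By Proposition \ref{prop:elim}, $PLQ$ is triangular with nonzero diagonal entries in $R_h$, for some $P,Q\in GL_n(R_h)$. If $\ev_{\ul{a}}$ is injective, applying it shows that $L(\ul{a})$ is invertible.
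\end{proof}

\subsection{Regular points over solvable groups}
Define groups by $H_0=\{1\}$ and $H_{h+1}=(H_h\times\ZZ)\wr\ZZ$, the restricted wreath product. They are finitely generated, torsion-free and solvable. The group algebra of a torsion-free solvable group is an Ore domain \cite{KLM}. Let $D_h$ be the Ore field of fractions of $\KK[H_h]$.

The first step of the next construction is an embedding of the type introduced by Jategaonkar \cite{Ja}. The idea of gaining one level of height by expanding around a point over a division algebra appears, for height two, in \cite{ACM}.

\begin{proposition}
\label{prop:tower}
For all $h$ and $d$ there is an $h$-regular tuple in $\KK[H_h]^d\subseteq D_h^d$. In particular, $R_h$ embeds in $D_{h+1}$.
\end{proposition}
\begin{proof}
The case $h=0$ is trivial. Suppose that $\ul{a}\in\KK[H_h]^d$ is $h$-regular.

The base group of $H_{h+1}$ is the direct sum of copies $H_h^{(i)}\times\langle z_i\rangle$, $i\in\ZZ$. Let $E$ be the Ore field of its group algebra, and let $t$ be the generator of the acting group $\ZZ$. Then $D_{h+1}$ embeds in the skew Laurent series field $E((t))$, in which conjugation by $t$ raises the index $i$ by one. For $y\in D_h$, write $y^{(i)}\in E$ for its $i$-th copy. Put
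$$a'_j=a_j^{(0)}+z_0^{\,j}\,t\in\KK[H_{h+1}],\qquad 1\le j\le d.$$

$\bullet$ Let $L$ be full with $\bw(L)\le h$, and let $G=L(\ul{a})^{-1}$. The constant term of $L(\ul{a}')$ in $t$ is invertible, so $\ul{a}'$ is $h$-regular. The coefficient of $t^k$ in $cL(\ul{a}')^{-1}b$ is
\begin{equation}
\label{eq:series}
(-1)^k\sum_{j_1,\ldots,j_k\ge1}c\,G^{(0)}L_{j_1}G^{(1)}\cdots L_{j_k}G^{(k)}b\;z_0^{\,j_1}z_1^{\,j_2}\cdots z_{k-1}^{\,j_k}.
\end{equation}

$\bullet$ The multiplication map
$$D_h^{(0)}\otimes\cdots\otimes D_h^{(k)}\otimes\KK[z_0,\ldots,z_{k-1}]\longrightarrow E$$
is an injective homomorphism. Indeed, choose a common denominator in each of the first $k+1$ factors. This multiplies a given tensor, by a unit, into the group algebra of the base group, which embeds in $E$.

$\bullet$ Suppose that $f=cL^{-1}b$ satisfies $\ev_{\ul{a}'}(f)=0$. Then every summand in (\ref{eq:series}) vanishes as a tensor. Applying a linear functional in each tensor factor, we obtain (\ref{eq:coef}) for the centre $\ul{a}$. So $f=0$ by Lemma \ref{lem:Kalman}.

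Thus $\ev_{\ul{a}'}$ is injective on $R_h$, and $\ul{a}'$ is $(h+1)$-regular by Lemma \ref{lem:reg}.
\end{proof}

\subsection{Generic singular matrices}
Fix $h\ge2$ and $r\ge1$. From now on the variables $\ul{x}$ are the entries $x^l_{\alpha\beta}$ of $r$ matrices of size $h\times h$. Let $\FF'$ be the free skew field in the entries of matrices $P^l=[p^l_{\alpha k}]$ of size $h\times(h-1)$ and $Q^l=[q^l_{k\beta}]$ of size $(h-1)\times h$, for $1\le l\le r$.

\begin{proposition}
\label{prop:sing}
The tuple $\ul{\pi}$ over $\FF'$ formed by the entries of $P^1Q^1,\ldots,P^rQ^r$ is $(h-1)$-regular.
\end{proposition}
\begin{proof}
Let $L=L_0+\sum L^l_{\alpha\beta}x^l_{\alpha\beta}$ be full of size $n$, with $\bw(L)\le h-1$. Suppose that $L(\ul{\pi})$ is not invertible.

\textbf{1.\,Linearization:} Let $E=\bigoplus_{l,k}E_{lk}$, where $1\le l\le r$, $1\le k\le h-1$, and each $E_{lk}$ is a copy of $\KK^h\otimes U$. Define $\theta^l_\alpha:\KK^h\otimes U\to V$ by $\theta^l_\alpha(e_\beta\otimes u)=L^l_{\alpha\beta}u$. Consider the pencil $\wt{L}$ from $U\oplus E$ to $V\oplus E$ given by
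$$\wt{L}\big(u,(y_{lk})\big)=\Big(L_0u+\sum_{l,k,\alpha}p^l_{\alpha k}\,\theta^l_\alpha(y_{lk}),\ \Big(y_{lk}-\sum_\beta q^l_{k\beta}\,e_\beta\otimes u\Big)_{l,k}\Big).$$
The Schur complement of its identity block is $L(\ul{\pi})$, so $\wt{L}$ is not full. By Theorem \ref{thm:Cohn} there is a subspace $S\subseteq U\oplus E$ with $\dim\wt{\Gamma}(S)<\dim S$, where $\wt\Gamma$ refers to $\wt L$. Choose $S$ of least dimension.

\textbf{2.\,The shape of $S$:} Let $U'$ be the projection of $S$ to $U$. Let $E'\subseteq E$ be the direct sum of the copies of $\KK^h\otimes U'$, and put $T=\wt{\Gamma}(S)$. The coefficients of the $q$'s show that $E'\subseteq T$.

Let $S_1=S\cap(U\oplus E')$. Then $\wt{\Gamma}(S_1)\subseteq T\cap(V\oplus E')$. Because of the constant term, the image of $T$ in $E/E'$ contains the image of $S$, which has dimension $\dim S-\dim S_1$. Hence
$$\dim\wt{\Gamma}(S_1)\le\dim T-\dim S+\dim S_1<\dim S_1,$$
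and so $S_1=S$.

Let $A_{lk}\subseteq\KK^h\otimes U'$ be the projection of $S$ to $E_{lk}$, and put $A_l=\sum_kA_{lk}$. We have shown that $T=V'\oplus E'$, where
$$V'=L_0U'+\sum_{l,\alpha}\theta^l_\alpha(A_l).$$
Let $\kappa=\sum_l\codim A_l$, all codimensions being taken in $\KK^h\otimes U'$. From $\dim T<\dim S\le\dim U'+\sum_{l,k}\dim A_{lk}$ we get
\begin{equation}
\label{eq:big}
\dim U'-\dim V'>\sum_{l,k}\codim A_{lk}\ge(h-1)\kappa.
\end{equation}

\textbf{3.\,Using the band:} Choose a flag $(U_i)$ for $L$ with $\dim\partial_i\le i+h-2$. The spaces
$$Z_i=\bigoplus_l\big(A_l+\KK^h\otimes(U'\cap U_i)\big)/A_l$$
increase from $Z_0=0$ to a space of dimension $\kappa$. Let $i_1<\cdots<i_m$ be the indices $i$ with $Z_i\ne Z_{i-1}$, so that $m\le\kappa$. Put $i_0=0$ and $i_{m+1}=n+1$. For $1\le\nu\le m+1$ put $F_\nu=U'\cap U_{i_\nu-1}$, and define
$$W_0=0,\qquad W_\nu=\partial_{i_\nu}\quad(1\le\nu\le m),\qquad W_{m+1}=V.$$

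Let $0\le\nu\le m$ and $u\in F_{\nu+1}$. Since $Z_{i_{\nu+1}-1}=Z_{i_\nu}$, the vector $e_\beta\otimes u$ lies in $A_l+\KK^h\otimes U_{i_\nu}$ for every $l$. Therefore
$$L^l_{\alpha\beta}u\in V'+\Gamma_+(U_{i_\nu})\subseteq V'+W_\nu.$$
Also $L_0u\in V'$, and $\Gamma(F_{\nu+1})\subseteq W_{\nu+1}$. As $W_\nu\subseteq W_{\nu+1}$, it follows that
$$\Gamma(F_{\nu+1})\subseteq W_\nu+(V'\cap W_{\nu+1}).$$

Write $f_\nu=\dim F_\nu$ and $g_\nu=\dim(V'\cap W_\nu)$. For $\nu=0$, fullness of $L$ gives $f_1\le g_1$. For $1\le\nu\le m$ the pair
$$\big(U_{i_\nu-1}+F_{\nu+1},\ W_\nu+(V'\cap W_{\nu+1})\big)$$
is a subpencil of $L$, and fullness gives
$$i_\nu-1+f_{\nu+1}-f_\nu\le i_\nu+h-2+g_{\nu+1}-g_\nu.$$
Adding these inequalities, we find that
$$\dim U'=f_{m+1}\le g_{m+1}+(h-1)m\le\dim V'+(h-1)\kappa.$$
This contradicts (\ref{eq:big}).
\end{proof}

\subsection{The embedding}
\begin{theorem}
\label{thm:emb}
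Let $h\ge2$, and let $\eps$ be a central indeterminate over $D=D_{h-1}$. There is a finite tuple in $D(\eps)$ which generates a free algebra, and for which $D(\eps)$ is a skew field of fractions of inversion height exactly $h$.
\end{theorem}
\begin{proof}
Let $\omega_1=1,\omega_2,\ldots,\omega_r$ generate $H=H_{h-1}$ as a monoid.

$\bullet$ By Proposition \ref{prop:tower} there are matrices $\mathsf{P}^l$ and $\mathsf{Q}^l$ over $\KK[H]$, of the same sizes as $P^l$ and $Q^l$, whose entries form an $(h-1)$-regular tuple. By Proposition \ref{prop:sing} and Lemma \ref{lem:reg}, the homomorphism $\ev_{\ul{\pi}}$ maps $R_{h-1}$ into the ring of elements of $\FF'$ of height at most $h-1$. That ring can be evaluated at $(\mathsf{P}^l,\mathsf{Q}^l)_l$. Composing the two homomorphisms shows that the entries of the products $\mathsf{P}^l\mathsf{Q}^l$ form an $(h-1)$-regular tuple over $D$.

Let $\ul{a}$ be the tuple of the $rh^2$ entries of the matrices
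$$X^l=\mathsf{P}^l\mathsf{Q}^l+\eps\,\omega_lE_{hh},\qquad 1\le l\le r,$$
where $E_{hh}$ is the last diagonal matrix unit.

$\bullet$ \textbf{The height is at least $h$.} If $L$ is full and $\bw(L)\le h-1$, then $L(\ul{a})$ is invertible modulo $\eps$, hence invertible over $D[[\eps]]$. So $\ul{a}$ is $(h-1)$-regular. By Lemma \ref{lem:reg} and since $h\ge2$, the algebra $R_0(\ul{a})$ is free on $\ul{a}$. By (\ref{eq:ev}),
$$R_{h-1}(\ul{a})\subseteq D[[\eps]],$$
so this ring does not contain $\eps^{-1}$.

$\bullet$ \textbf{The height is at most $h$.} Let $Y^l$ be the upper left $(h-1)\times(h-1)$ block of $X^l$. It is the value at $\ul{a}$ of a full pencil of size $h-1$, so it is invertible over $R_{h-1}(\ul{a})$. Hence its Schur complement in $X^l$ belongs to $R_{h-1}(\ul{a})$. The Schur complement of $Y^l$ in $\mathsf{P}^l\mathsf{Q}^l$ is zero, because that matrix has rank at most $h-1$. Therefore the Schur complement in $X^l$ equals $\eps\omega_l$.

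So $R_{h-1}(\ul{a})$ contains $\eps,\eps\omega_2,\ldots,\eps\omega_r$. Consequently, for every $u\in\KK[H][\eps]$ it contains $\eps^Nu$ for all large $N$. Now $D(\eps)$ is the Ore field of $\KK[H][\eps]$. Each of its elements can thus be written as
$$uv^{-1}=(\eps^Nu)(\eps^Nv)^{-1},\qquad u,v\in\KK[H][\eps],$$
and so lies in $R_h(\ul{a})$.
\end{proof}

\end{document}
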